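\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\sloppy

\title[Fan's Conjecture for Large Multiplicities]{Fan's Signed Circuit Cover Conjecture for Large Multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A $k$-cover of a signed graph is a family of signed circuits that contains each edge exactly $k$ times. Fan observed that an integer $k$ for which all flow-admissible signed graphs have a $k$-cover must be divisible by $6$, and conjectured that $k=6$ is such an integer. We prove that divisibility by $6$ is sufficient whenever $k\geq 90000$. More generally, any sufficiently large and nearly equal multiples of $6$ can be prescribed as the multiplicities of the edges, provided that they agree on edges in series. The case $k=6$ remains open.
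\end{abstract}

\maketitle

\section{Introduction}
Graphs are finite and may have loops and parallel edges. A {\sl signed graph} is a graph in which each edge is declared positive or negative. A {\sl circuit}, that is, a connected $2$-regular subgraph, is {\sl balanced} if it has an even number of negative edges, and {\sl unbalanced} if not. A {\sl barbell} consists either of two unbalanced circuits with exactly one common vertex, or of two vertex-disjoint unbalanced circuits and a path that joins them and meets them only in its ends. Balanced circuits and barbells are called {\sl signed circuits}. They are the circuits of the signed-graphic matroid \cite{Zas}. A signed graph is {\sl flow-admissible} if it has no edge that is avoided by all signed circuits. A {\sl $k$-cover} is a family of signed circuits, with repetitions allowed, in which every edge occurs exactly $k$ times.

For ordinary graphs the possible values of $k$ are known. A vertex of degree three forces $k$ to be even. Every bridgeless graph has a $4$-cover by a theorem of Bermond, Jackson and Jaeger \cite{BJJ} and a $6$-cover by a theorem of Fan \cite{F}, which settles all even $k\geq4$. The case $k=2$ was proved by OpenAI in 2026; see \cite{Oum}. We do not use that result.

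Signed graphs have a second obstruction. Three negative loops at one vertex form a signed graph with three edges in which all signed circuits have two edges, so it has a $k$-cover only if $k$ is even. An unbalanced circuit of length two with a negative loop at each vertex has four edges, and all of its signed circuits have three edges, so it has a $k$-cover only if $3$ divides $k$. Examples of these two kinds led Fan \cite{F-2} to the following conjecture.

\begin{conjecture}\label{Fan}
All flow-admissible signed graphs have $6$-covers.
\end{conjecture}

Equivalently, they have $k$-covers for all positive multiples $k$ of $6$. Bao, Chen and Fan \cite{BCF} proved the conjecture for signed Eulerian graphs, and pointed out that no value of $k$ was known to work for all flow-admissible signed graphs. Lu, Luo, Miao and Zhang \cite{LLMZ} proved it for signed graphs with no $K_4$-minor. We prove the equivalent form for all flow-admissible signed graphs and all but finitely many $k$.

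\begin{theorem}\label{main thm}
Let $k\geq 90000$ be an integer. Every flow-admissible signed graph has a $k$-cover if and only if $k$ is divisible by $6$.
\end{theorem}

This falls short of Conjecture \ref{Fan}, and we have not optimised the constant. The main issue is the case $k\equiv6\pmod{12}$. Multiples of $12$ are easier, because one can then afford to take every Eulerian subgraph twice, and Lemma \ref{twelve} deals with them on the way. For other matroids this factor of two cannot be removed: the dual of the Fano matroid, which is an even-cycle matroid, has a $k$-cover only if $4$ divides $k$. Theorem \ref{main thm} shows that signed-graphic matroids have no such obstruction. In particular, no divisibility argument can refute Conjecture \ref{Fan}.

The multiplicities need not be equal. Two edges are {\sl in series} if they lie in the same signed circuits, and the classes of this equivalence relation are the {\sl series classes}. Edges in series are covered equally often by any family of signed circuits.

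\begin{theorem}\label{weights}
Let $G$ be a flow-admissible signed graph and let $n\geq 4\cdot10^7$. Let $w\colon E(G)\to 6\Z$ be constant on each series class, with $n\leq w(e)\leq 16n/15$ for all $e$. Then there is a family of signed circuits of $G$ in which each edge $e$ occurs exactly $w(e)$ times.
\end{theorem}

For ordinary graphs, covers with prescribed multiplicities go back to Seymour \cite{Sey}.

Our method is to allow negative multiplicities at first, and to remove them afterwards at a cost that depends only on how often a single edge is used. The removal rests on a partition lemma modelled on a result of DeVos, Johnson and Seymour \cite{DJS}, who partitioned the edges of a $3$-edge-connected graph into nine sets with $2$-edge-connected complements. The gain is that an unbalanced circuit lying between two others can then be cancelled by barbells. The use of flows to obtain exact covers follows \cite{BJJ,F}, and joining unbalanced Eulerian subgraphs by a forest is a standard device; see \cite{CLLZ18,CLLZ}.

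Section 2 collects the known results that we need and a reduction at cut-vertices. Section 3 treats signed graphs with nowhere-zero $\Z_3$-flows. In Section 4 we develop covers with negative multiplicities, and in Section 5 we prove the two theorems.

\section{Preliminaries}
Let $G$ be a signed graph with vertex set $V$ and edge set $E$. We identify a subgraph with its edge set and with its characteristic vector in $\Z^E$. The symbols $+$ and $-$ always refer to vectors. A vector is {\sl coverable} if it is a sum of signed circuits. Thus $G$ has a $k$-cover if and only if $kE$ is coverable. A graph is {\sl even} if all its degrees are even, and {\sl Eulerian} if it is also connected. Paths may consist of a single vertex.

Each edge $e$ has two half-edges $h,h'$. An {\sl orientation} gives them signs $\tau(h),\tau(h')\in\{1,-1\}$, which are opposite if $e$ is positive and equal if $e$ is negative. A {\sl flow} with values in an abelian group is a function $f$ on $E$ such that $\sum\tau(h)f(e_h)=0$ at each vertex, where the sum is over the half-edges $h$ at that vertex and $e_h$ is the edge of $h$. Reversing both signs of an edge and negating its value preserves flows. A flow is {\sl nowhere-zero} if its support is $E$. A {\sl $3$-flow} is an integer flow with all values in $\{0,\pm1,\pm2\}$.

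We use the following published results.

\begin{lemma}[\cite{Zas}]\label{representation}
The signed circuits of a signed graph are the minimal non-empty supports of its $\Z_3$-flows.
\end{lemma}

\begin{lemma}[\cite{BJJ,F}]\label{ordinary}
For each even $k\geq4$, every bridgeless ordinary graph has a $k$-cover.
\end{lemma}

\begin{lemma}[\cite{CLLZ}]\label{eulerian}
If a signed Eulerian graph has an even number of negative edges, then it has a $2$-cover.
\end{lemma}

\begin{lemma}[\cite{XZ}]\label{lift}
A bridgeless signed graph with a nowhere-zero $\Z_3$-flow has a nowhere-zero $3$-flow.
\end{lemma}

\begin{lemma}\label{six}
Let $G$ be a connected signed graph.
\begin{enumerate}
\item {\rm(\cite{DLLLZZ})} If $G$ is flow-admissible, then it has a $\Z_3$-flow whose zeros all lie in an even subgraph with an even number of negative edges.
\item {\rm(\cite{CLLZ18}; see also \cite[Section 3]{DLLLZZ})} Each even subgraph of $G$ with an even number of negative edges is contained in the support of a $3$-flow.
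\end{enumerate}
\end{lemma}

\begin{lemma}\label{four}
Every flow-admissible signed graph has subgraphs $G_1,\dots,G_4$, each with a nowhere-zero $\Z_3$-flow, such that $G_1+G_2+G_3+G_4=3E$.
\end{lemma}
\begin{proof}
Applying Lemma \ref{six} to each component gives $\Z_3$-flows $\phi$ and $\psi$ with no common zero. On each edge exactly one of $\phi$, $\psi$, $\phi+\psi$, $\phi-\psi$ vanishes. Take the supports of these four flows.
\end{proof}

The next fact is well known.

\begin{lemma}\label{unit}
A connected signed graph has an integer flow with all values in $\{1,-1\}$ if and only if it is Eulerian and has an even number of negative edges.
\end{lemma}
\begin{proof}
Given such a flow, all degrees are even. In the sum of all vertex equations each positive edge contributes $0$ and each negative edge contributes $\pm2$, so the number of negative edges is even. Conversely, follow an Euler tour and choose the values so that consecutive half-edges cancel at their common vertex. This is consistent at the end of the tour when the number of negative edges is even.
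\end{proof}

Let $S$ be a set of edges of $G$, none of them a loop. We write $G_S$ for the signed graph obtained by deleting each edge of $S$ and putting a {\sl new} negative loop at each of its two ends.

\begin{lemma}\label{glue}
Let $k$ be a positive integer.
\begin{enumerate}
\item Let $G$ be the union of edge-disjoint subgraphs $G_1,G_2$ with exactly one common vertex $v$, and let $G_i^+$ be $G_i$ with an additional negative loop at $v$. If $G_1^+$ and $G_2^+$ have $k$-covers, then so does $G$.
\item If $S$ is a set of bridges of $G$ and $G_S$ has a $k$-cover, then so does $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
The additional loop of $G_i^+$ lies in exactly $k$ members of the cover. Deleting it from such a member leaves an unbalanced circuit and a path from $v$ to that circuit. Match the $k$ subgraphs obtained for $i=1$ with the $k$ obtained for $i=2$. The union of each pair is a barbell, and these barbells and the remaining members of the two covers form a $k$-cover of $G$. This proves (1).

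For (2) it is enough to treat one bridge. That edge with a negative loop at each end is a barbell, so it has a $k$-cover. Now apply (1) at each end.
\end{proof}

Let $G^\circ$ be obtained from $G$ by deleting all loops. We call $G$ {\sl prime} if $G^\circ$ is connected, has no cut-vertex, and contains an unbalanced circuit. In this case any two edges of $G^\circ$ lie on a common circuit, and $G$ is bridgeless.

\begin{lemma}\label{prime}
Let $k\geq4$ be even. If every prime signed graph with a nowhere-zero $\Z_3$-flow has a $k$-cover, then every signed graph with a nowhere-zero $\Z_3$-flow has a $k$-cover.
\end{lemma}
\begin{proof}
Let $G$ have a nowhere-zero $\Z_3$-flow. We use induction on $|V|$ and may assume that $G$ is connected. Suppose that $G^\circ$ has a cut-vertex $v$. Write $G=G_1\cup G_2$ as in Lemma \ref{glue}, where both parts have fewer vertices than $G$. If the edges of $G_1$ contribute $0$ to the equation at $v$, then $G_1$ and $G_2$ have nowhere-zero $\Z_3$-flows. Otherwise $G_1^+$ and $G_2^+$ have them. In both cases induction gives a $k$-cover of $G$.

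It remains to consider the case that $G^\circ$ has no unbalanced circuit. Add a vertex $r$, and replace each negative loop by an edge from its vertex to $r$. The circuits of the resulting ordinary graph correspond exactly to the signed circuits of $G$. This graph is bridgeless, since $G$ is flow-admissible by Lemma \ref{representation}. Hence Lemma \ref{ordinary} applies.
\end{proof}

\section{Signed graphs with nowhere-zero $\Z_3$-flows}
{\bf Up to the end of the proof of Lemma \ref{three layers}, $G$ is a bridgeless signed graph with a nowhere-zero $\Z_3$-flow.} By Lemma \ref{lift} we can orient $G$ so that it has an integer flow $f_0$ with all values in $\{1,-2\}$. We orient $G_S$ by giving the sign $-\tau(h)$ to both halves of the new loop that replaces a half-edge $h$. Then the value $1$ on the two new loops of an edge makes the same contribution to every vertex equation as the value $-2$ on the edge.

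A {\sl colouring} of $G_S$ is a partition $(M_1,M_2,M_3)$ of its edges, possibly with empty parts, such that
\begin{itemize}
\item[(C1)] for each $i$, the function $f_i$ that is $-2$ on $M_i$ and $1$ elsewhere is a flow of $G_S$;
\item[(C2)] the two new loops of each edge of $S$ lie in the same part.
\end{itemize}
Given a colouring, let $S_i$ be the set of edges of $S$ whose new loops lie in $M_i$, and put
\[
A_i=E\setminus(S\cup M_i),\qquad L_i=A_i\cup(S\setminus S_i).
\]
Then
\begin{equation}\label{sums}
L_1+L_2+L_3=2E,\qquad A_1+A_2+A_3=2E-2S.
\end{equation}

For disjoint sets $A,J\subseteq E$, we say that $J$ {\sl corrects} $A$ if, for each component $K$ of the graph $(V,A)$, the number of negative edges of $K$ has the same parity as the number of half-edges of $J$ at vertices of $K$. Deleting from $J$ a circuit of the contracted graph $G/A$ preserves this property. So every set that corrects $A$ contains a forest of $G/A$ that corrects $A$.

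\begin{lemma}\label{layers}
For every colouring of $G_S$ and every $i$, the subgraph $A_i$ is even and has an even number of negative edges, the set $S\setminus S_i$ corrects $A_i$, and $G_S\setminus M_i$ has a $2$-cover.
\end{lemma}
\begin{proof}
Let $\{i,j,l\}=\{1,2,3\}$. The flow $(f_j-f_l)/3$ is $0$ on $M_i$ and $\pm1$ elsewhere. By Lemma \ref{unit}, each component of $G_S\setminus M_i$ is Eulerian and has an even number of negative edges. The graph $G_S\setminus M_i$ consists of $A_i$ and the two new loops of each edge of $S\setminus S_i$. This gives the first two assertions, and Lemma \ref{eulerian} gives the last.
\end{proof}

\begin{lemma}\label{recolour}
Let $f$ be a flow of $G_T$ with values in $\{1,-2\}$ that is $-2$ on all new loops, and let $A=f^{-1}(1)$. Let $J\subseteq E\setminus(A\cup T)$ be a forest of $G/A$ that corrects $A$. Then $G_{T\cup J}$ has a colouring with $S_1=T$.
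\end{lemma}
\begin{proof}
The edges of $J$ are not loops and have value $-2$. Giving the value $1$ to their new loops turns $f$ into a flow $f_1$ of $G_{T\cup J}$. Let $F=f_1^{-1}(1)$. The vertex equations modulo $2$ show that $F$ is even. Each component of $F$ has an even number of negative edges, because $J$ corrects $A$. By Lemma \ref{unit} there is a flow $g$ that is $\pm1$ on $F$ and $0$ elsewhere. We may negate $g$ on any component of $F$. Since $J$ forms a forest on these components, we can arrange that the two new loops of each edge of $J$ have the same value under $g$.

Put $M_1=f_1^{-1}(-2)$, $M_2=g^{-1}(1)$ and $M_3=g^{-1}(-1)$. Then (C2) holds, and (C1) holds with $f_2=-(f_1+3g)/2$ and $f_3=-(f_1-3g)/2$.
\end{proof}

\begin{lemma}\label{three layers}
The following hold.
\begin{enumerate}
\item There are even subgraphs $A_1,A_2,A_3$ of $G$, each with an even number of negative edges, such that each loop lies in exactly two of them and $2E+A_1-A_2-A_3$ is coverable.
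\item $G$ has a $4$-cover.
\end{enumerate}
\end{lemma}
\begin{proof}
We first note that, in any colouring, if $S\setminus S_i$ is a forest of $G/A_i$, then $2L_i$ is coverable. Indeed, the edges of $S\setminus S_i$ are then bridges of $L_i$, and replacing them by new loops gives $G_S\setminus M_i$. So Lemmas \ref{layers} and \ref{glue} (2) apply.

Let $A=f_0^{-1}(1)$, and add the equations of $f_0$ over the vertices of a component $K$ of $(V,A)$. Each negative edge of $K$ and each half-edge of $E\setminus A$ at $K$ contributes $\pm2$, and the positive edges of $K$ contribute $0$. Hence $E\setminus A$ corrects $A$. Let $S\subseteq E\setminus A$ be a forest of $G/A$ that corrects $A$. The construction in Lemma \ref{recolour}, with $T=\emptyset$, gives a colouring of $G_S$ with $A_1=A$ and $S_1=\emptyset$. By \eqref{sums},
\[
2E+A_1-A_2-A_3=2A_1+2S=2L_1,
\]
which is coverable. As $S$ contains no loop, (1) follows from \eqref{sums} and Lemma \ref{layers}.

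Now choose $S$ of minimum size such that $G_S$ has a colouring. Suppose that $S\setminus S_i$ is not a forest of $G/A_i$ for some $i$. By Lemma \ref{layers}, a proper subset $J$ of $S\setminus S_i$ is a forest of $G/A_i$ that corrects $A_i$. Restoring the edges of $S\setminus S_i$ with the value $-2$ turns $f_i$ into a flow $f$ of $G_{S_i}$ with $f^{-1}(1)=A_i$. By Lemma \ref{recolour}, $G_{S_i\cup J}$ has a colouring, contrary to the choice of $S$. So each $2L_i$ is coverable, and their sum is $4E$.
\end{proof}

\begin{lemma}\label{twelve}
Let $X$ be a flow-admissible subgraph of a signed graph. Then $12X$ is coverable.
\end{lemma}
\begin{proof}
By Lemmas \ref{three layers} (2) and \ref{prime}, each of the four subgraphs of $X$ given by Lemma \ref{four} has a $4$-cover.
\end{proof}

\section{Covers with negative multiplicities}
An {\sl expression} for a vector $z\in\Z^E$ is an equation $z=\sum_j a_jD_j$, where the $D_j$ are signed circuits, not necessarily distinct, and the $a_j$ are integers with $1\leq|a_j|\leq12$. The term $a_jD_j$ is {\sl positive} or {\sl negative} according to the sign of $a_j$. We say that $z$ is {\sl $m$-light} if it has an expression in which each edge lies in at most $m$ positive terms and at most $m$ negative terms. If $z$ is $m$-light and $z'$ is $m'$-light, then $\pm z\pm z'$ is $(m+m')$-light.

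We first show that a light vector becomes coverable when a bounded multiple of $E$ is added.

\begin{lemma}\label{fifteen}
Let $G$ be flow-admissible. Then $E$ can be partitioned into sets $Z_1,\dots,Z_{15}$, each a union of series classes, such that $G\setminus S$ is flow-admissible whenever $S$ is a union of series classes contained in one $Z_j$.
\end{lemma}
\begin{proof}
For $e\in E$, let $\lambda_e$ be the linear form $f\mapsto f(e)$ on the space of $\Z_3$-flows of $G$. By Lemma \ref{representation} these forms represent the dual of the signed-graphic matroid. So they are non-zero, and two of them are proportional exactly when the edges are in series. Let $R$ contain one edge from each series class. We claim that
\begin{equation}\label{sparse}
|U|\leq3\dim\langle\lambda_e:e\in U\rangle\qquad\text{for all }U\subseteq R.
\end{equation}

The dimension in \eqref{sparse} is that of the space $W$ of restrictions of flows to $U$. The flows are the solutions of a homogeneous linear system in which each variable occurs in at most two equations. Eliminate the variables outside $U$ one at a time. If the variable occurs in just one equation, discard that equation. If it occurs in two, replace them by one combination in which it cancels. In this way $W$ is described by a system in which each variable still occurs in at most two equations. Each non-trivial equation has at least three variables, as the forms $\lambda_e$ with $e\in U$ are non-zero and pairwise non-proportional. So there are at most $2|U|/3$ such equations, and \eqref{sparse} follows.

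By \eqref{sparse} and the matroid partition theorem \cite{Edm}, $R$ can be partitioned into three sets whose forms are linearly independent. Let $I$ be one of them, and let $P$ be the set of edges $e\in R\setminus I$ such that $\lambda_e$ is a linear combination of the forms of $I$. For $e\in P$, let $N(e)\subseteq I$ be the support of this combination. Then $|N(e)|\geq2$. For $P'\subseteq P$ and $N(P')=\bigcup_{e\in P'}N(e)$, applying \eqref{sparse} to $P'\cup N(P')$ gives $|P'|\leq2|N(P')|$. By Hall's theorem we can choose $a(e)\in N(e)$ for each $e\in P$ so that no element is chosen more than twice. Choose also $b(e)\in N(e)\setminus\{a(e)\}$.

In the graph on $I$ with edges $a(e)b(e)$, any $t$ vertices span at most $2t$ edges. Every non-empty subgraph therefore has a vertex of degree at most four, and the graph has a proper $5$-colouring. No $N(e)$ is contained in a colour class. Doing this for each of the three sets partitions $R$ into $15$ colour classes. Let $Z_1,\dots,Z_{15}$ be the corresponding unions of series classes.

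Let $S\subseteq Z_j$ be a union of series classes. By construction, for $e\notin S$ the form $\lambda_e$ is not in the span of the forms of $S$. So some $\Z_3$-flow vanishes on $S$ but not on $e$. By Lemma \ref{representation}, $G\setminus S$ is flow-admissible.
\end{proof}

\begin{lemma}\label{absorb}
Let $G$ be flow-admissible and let $m\geq0$ be an integer.
\begin{enumerate}
\item If $u\colon E\to\{0,\dots,m\}$ is constant on each series class, then $180mE-12u$ is coverable.
\item If $z$ is $m$-light, then $180mE+z$ is coverable.
\end{enumerate}
\end{lemma}
\begin{proof}
With $Z_j$ as in Lemma \ref{fifteen}, let $S_{j,t}=\{e\in Z_j:u(e)\geq t\}$. Then
\[
180mE-12u=\sum_{j=1}^{15}\sum_{t=1}^{m}12(E-S_{j,t}),
\]
and each summand is coverable by Lemmas \ref{fifteen} and \ref{twelve}. This proves (1). For (2), let $u$ be the sum of the signed circuits $D_j$ in the negative terms of an expression showing that $z$ is $m$-light. Then (1) applies to $u$, and $12u+z$ is coverable.
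\end{proof}

Our next aim is to show that suitable multiples of disjoint unions of unbalanced circuits are light. A {\sl link} between edge-disjoint unbalanced circuits $C$ and $C'$ is a path $P$ from $C$ to $C'$, meeting each of them in just one vertex, such that $C\cup P\cup C'$ is a barbell. It is a single vertex if $C$ and $C'$ meet. An expression is {\sl short} if it has at most two positive and at most two negative terms. In the next two lemmas, the expressions use only edges of the circuits and links in the statement.

\begin{lemma}\label{between}
For $i=1,2$, let $P_i$ be a link between unbalanced circuits $C$ and $C_i$.
\begin{enumerate}
\item If $P_1\cup C_1$ and $P_2\cup C_2$ are vertex-disjoint, then $3C$ has a short expression.
\item If $C$ is a loop at $v$, and $P_1\cup C_1$ and $P_2\cup C_2$ have only $v$ in common, then $6C$ has a short expression.
\end{enumerate}
\end{lemma}
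\begin{proof}
Let $B_i=C+P_i+C_i$ and $X=C_1+P_1+P_2+C_2$. In (1), the ends of the two links divide $C$ into paths $Q$ and $Q'$. Both $X+Q$ and $X+Q'$ are barbells, and
\[
3C=2B_1+2B_2-(X+Q)-(X+Q').
\]
In (2), $X$ is a barbell and $6C=3B_1+3B_2-3X$.
\end{proof}

\begin{lemma}\label{two links}
Let $C,C'$ be vertex-disjoint unbalanced circuits. Let $P_1,P_2$ be edge-disjoint links between them, with no common vertex except for the vertex of $C$ if $C$ is a loop, and the vertex of $C'$ if $C'$ is a loop. If at most one of $C,C'$ is a loop, then $3(C+C')$ has a short expression. If both are loops, then $6(C+C')$ has a short expression.
\end{lemma}
\begin{proof}
Let $B_i=C+P_i+C'$ and $X=P_1+P_2$. If both circuits are loops and the circuit $X$ is balanced, then $6(C+C')=3B_1+3B_2-3X$. In the other cases we find signed circuits $D,D'$ with $D+D'=C+C'+2X$. Then
\[
3(C+C')=2B_1+2B_2-D-D',
\]
and this equation or its double is the required expression.

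If both circuits are loops and $X$ is unbalanced, take $D=X+C$ and $D'=X+C'$. Otherwise we may assume that $C$ is not a loop, so the links divide it into paths $Q,Q'$. If $C'$ is a loop, name these paths so that the circuit $X+Q$ is balanced, and take $D=X+Q$ and $D'=X+Q'+C'$. If $C'$ is not a loop, the links divide it into paths $R,R'$. Name them so that the circuit $D=X+Q+R$ is balanced. Then $D'=X+Q'+R'$ is balanced too.
\end{proof}

To apply these identities to many circuits at once, we need links that do not pile up on any edge.

\begin{lemma}\label{routing}
Let $H$ be a loopless graph in which any two edges lie on a common circuit, and let $e_1,\dots,e_t$ be distinct edges, where $t\geq3$. For each $i$ one can choose indices $p(i),q(i)$ and two vertex-disjoint paths in $H\setminus\{e_1,\dots,e_t\}$ such that
\begin{enumerate}
\item $i$, $p(i)$ and $q(i)$ are distinct;
\item the two paths start at the two ends of $e_i$, and finish at an end of $e_{p(i)}$ and an end of $e_{q(i)}$, respectively;
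\item each index belongs to $\{p(i),q(i)\}$ for at most four values of $i$, and each edge lies on at most four of the $2t$ paths.
\end{enumerate}
\end{lemma}
\begin{proof}
Tutte \cite{Tut} proved that for any element of a connected matroid, either its deletion or its contraction leaves a connected matroid. Apply this in turn to the edges other than $e_1,\dots,e_t$. We obtain a minor $H'$ with edge set $\{e_1,\dots,e_t\}$ whose cycle matroid is connected. No loop occurs at any stage, so the contracted edges form a forest. The vertices of $H'$ thus correspond to pairwise vertex-disjoint trees of $H$, possibly trivial. Each $e_i$ joins two different trees. As $H'$ has no bridge, a tree that meets one of $e_1,\dots,e_t$ meets at least two.

In each such tree take a closed walk that traverses every edge twice, and order the edges $e_i$ meeting the tree cyclically by the first visit to their ends, breaking ties arbitrarily. The paths in the tree between cyclically consecutive ends use each edge at most twice.

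So $e_i$ has a predecessor and a successor in each of its two trees. If all four were the same edge $e_j$, then $\{e_i,e_j\}$ would be the edge set of a component of $H'$, which is impossible since $t\geq3$. Hence we can choose a predecessor or successor $e_{p(i)}$ in one tree, and a predecessor or successor $e_{q(i)}$ in the other, with $p(i)\neq q(i)$. Take the corresponding paths in the two trees. An index can be chosen only by its two predecessors and its two successors, and a path between consecutive ends can be chosen only by the two edges that it joins. This gives (3).
\end{proof}

\begin{lemma}\label{family}
Let $G$ be prime, and let $C_1,\dots,C_t$ be pairwise vertex-disjoint unbalanced circuits of $G$, where $t$ is even. Suppose that either none of them is a loop and $c=3$, or all of them are loops and $c=6$. Then $c(C_1+\dots+C_t)$ is $36$-light.
\end{lemma}
\begin{proof}
The case $t=0$ is trivial. If $t=2$, then Menger's theorem gives two links as in Lemma \ref{two links}. So let $t\geq4$.

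Choose distinct edges $e_1,\dots,e_t$ of $G^\circ$ as follows. If $c=3$, let $e_i$ be an edge of $C_i$. If $c=6$, let $e_i$ be incident with the vertex $v_i$ of $C_i$. Distinct choices are possible, since $G^\circ$ has a connected spanning subgraph with exactly one circuit, and this subgraph can be oriented with all out-degrees one. Apply Lemma \ref{routing} to $G^\circ$.

Fix $i$, and write $p=p(i)$ and $q=q(i)$. We turn the two paths chosen for $i$ into a path $W_1$ from $C_i$ to $C_p$ and a path $W_2$ from $C_i$ to $C_q$. If $c=3$, we start each path at its last vertex in $C_i$. If $c=6$, we put $e_i$ in front of the path that does not start at $v_i$, and we append $e_p$ or $e_q$ where this is needed to reach $v_p$ or $v_q$. The paths $W_1,W_2$ are edge-disjoint, and each meets $C_i$ only in its first vertex. If $c=3$ they are vertex-disjoint, and if $c=6$ their common vertices lie in $\{v_i,v_p,v_q\}$. Let
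\[
X_i=C_i\cup C_p\cup C_q\cup W_1\cup W_2.
\]
We claim that $cC_i$ has an expression inside $X_i$ with at most four positive and at most four negative terms.

Let $P_j$ be the initial segment of $W_j$ up to its first vertex in $C_p\cup C_q$. If $P_1$ and $P_2$ finish in different circuits, then the claim follows from Lemma \ref{between}. Otherwise we may assume by symmetry that both finish in $C_q$. By Lemma \ref{two links}, $c(C_i+C_q)$ has a short expression. Let $x$ be the first vertex of $W_1$ in $C_p$, and let $R$ be the subpath of $W_1$ from the last vertex in $C_q$ before $x$ to $x$. Then $R$ is a link between $C_q$ and $C_p$, and $P_2$ is a link between $C_q$ and $C_i$. The path $R$ avoids $C_i$, and $P_2$ avoids $C_p$. So $R\cup C_p$ and $P_2\cup C_i$ are vertex-disjoint if $c=3$, and have only $v_q$ in common if $c=6$. By Lemma \ref{between}, $cC_q$ has a short expression. Subtracting it from the expression for $c(C_i+C_q)$ proves the claim.

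It remains to check that each edge lies in at most nine of the subgraphs $X_i$. By Lemma \ref{routing} (3), a given index is one of $i,p(i),q(i)$ for at most five values of $i$. This accounts for all occurrences of an edge as an edge of $C_i\cup C_p\cup C_q$ or as one of $e_i,e_p,e_q$. The paths of Lemma \ref{routing} account for at most four more. Adding the $t$ expressions now proves the lemma.
\end{proof}

\begin{lemma}\label{loop pair}
Let $G$ be prime, let $\ell$ be a negative loop, and let $C\neq\ell$ be an unbalanced circuit. Then $3(\ell+C)$ is $6$-light.
\end{lemma}
\begin{proof}
If $C$ meets $\ell$, then $\ell+C$ is a barbell. If $C$ is vertex-disjoint from $\ell$ and is not a loop, then Menger's theorem gives two links as in Lemma \ref{two links}. In these cases $3(\ell+C)$ has a short expression.

Suppose that $C$ is a loop at another vertex, and let $U$ be an unbalanced circuit of $G^\circ$. We have just seen that $3(\ell+U)$ and $3(C+U)$ have short expressions. By Menger's theorem there are vertex-disjoint links from $U$ to $\ell$ and to $C$. Doubling the equation in the proof of Lemma \ref{between} (1) gives a short expression for $6U$. Now use
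\[
3(\ell+C)=3(\ell+U)+3(C+U)-6U.\qedhere
\]
\end{proof}

\begin{lemma}\label{even light}
Let $G$ be prime, and let $A$ be an even subgraph with an even number of negative edges and at most two negative loops. Then $3A$ is $43$-light.
\end{lemma}
\begin{proof}
Set the negative loops of $A$ aside. From the rest, remove balanced circuits, and pairs of unbalanced circuits with exactly one common vertex, for as long as possible. The removed pieces are edge-disjoint signed circuits, so three times their sum is $1$-light.

What remains is an even subgraph with no balanced circuit. It contains no theta graph, since one of the three circuits of a theta graph is balanced. So each of its blocks with an edge is an unbalanced circuit, and by construction these circuits are vertex-disjoint and are not loops. Their number has the same parity as the number of negative loops of $A$. If there are two such loops, pair them with each other. If there is one, pair it with one of the circuits. Apply Lemma \ref{loop pair} to this pair, if it exists, and Lemma \ref{family} to the remaining circuits. This gives the bound $1+6+36=43$.
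\end{proof}

\section{Proofs of Theorems \ref{main thm} and \ref{weights}}
We begin with a multiplicity that is congruent to $2$ modulo $4$.

\begin{lemma}\label{odd multiple}
Every signed graph with a nowhere-zero $\Z_3$-flow has a $29886$-cover. Every flow-admissible signed graph has an $89658$-cover.
\end{lemma}
\begin{proof}
The second statement follows from the first and Lemma \ref{four}. For the first, we may assume by Lemma \ref{prime} that $G$ is prime. Let $A_1,A_2,A_3$ be as in Lemma \ref{three layers} (1), and put
\[
z=3(A_2+A_3-A_1).
\]
Then $6E-z$ is coverable. We show that $z$ is $166$-light.

Each negative loop is missing from exactly one $A_i$. Let $Y_i$ be a set of an even number of negative loops missing from $A_i$ that contains all but at most one of them. Put $A_i'=A_i\setminus(Y_1\cup Y_2\cup Y_3)$. Then $A_i'$ is even, and has an even number of negative edges and at most two negative loops. The vector $z$ is $6$ on $Y_1$ and $0$ on $Y_2\cup Y_3$, so
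\[
z=6Y_1+3A_2'+3A_3'-3A_1'.
\]
Each $3A_i'$ is $43$-light by Lemma \ref{even light}. The set $Y_1$ can be partitioned into barbells, each consisting of two loops at one vertex, and an even number of loops at distinct vertices. By Lemma \ref{family}, $6Y_1$ is $37$-light. Hence $z$ is $166$-light.

By Lemma \ref{absorb} (2), $29880E+z$ is coverable. Adding $6E-z$ gives a $29886$-cover.
\end{proof}

The examples in Section 1 prove the necessity in Theorem \ref{main thm}. The sufficiency is the case $m=0$ of the following statement, which also allows part of the cover to be chosen in advance.

\begin{theorem}
Let $G$ be a flow-admissible signed graph, and let $\cD$ be a family of signed circuits in which each edge occurs at most $m$ times. If $k\geq90000+180m$ is divisible by $6$, then $\cD$ extends to a $k$-cover of $G$.
\end{theorem}
\begin{proof}
Let $k'=k-180m$. Since $89658\equiv6\pmod{12}$, one of $k'$ and $k'-89658$ is a positive multiple of $12$. So $k'E$ is coverable by Lemmas \ref{twelve} and \ref{odd multiple}. Let $u$ be the sum of the members of $\cD$. Then
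\[
kE-u=k'E+(180mE-12u)+11u
\]
is coverable by Lemma \ref{absorb} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
Let $K=89658$, let $S$ be the set of edges $e$ for which $12$ divides $w(e)$, and let $Z_1,\dots,Z_{15}$ be as in Lemma \ref{fifteen}. By Lemmas \ref{fifteen} and \ref{odd multiple}, the vector
\[
K(15E-S)=\sum_{j=1}^{15}K\bigl(E-(S\cap Z_j)\bigr)
\]
is coverable. So it suffices to show that $w'=w-K(15E-S)$ is coverable. This vector is constant on series classes, and its entries are divisible by $12$ because $K\equiv6\pmod{12}$.

Let $m=\lfloor(n-15K)/168\rfloor$. Since $n\geq4\cdot10^7\geq435K+37800$, every edge $e$ satisfies
\[
168m\leq n-15K\leq w'(e)\leq\frac{16n}{15}-14K\leq\frac{15}{14}(n-15K)-180\leq180m.
\]
Thus $w'=180mE-12u$ for a function $u\colon E\to\{0,\dots,m\}$ that is constant on series classes, and Lemma \ref{absorb} (1) completes the proof.
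\end{proof}

\begin{thebibliography}{99}
\bibitem{BCF}
B. Bao, R. Chen, G. Fan, Circuit covers of signed Eulerian graphs, arXiv:1910.09999 (2019).

\bibitem{BJJ}
J. C. Bermond, B. Jackson, F. Jaeger, Shortest coverings of graphs with cycles, J. Combin. Theory Ser. B, 35 (1983), 297--308.

\bibitem{CLLZ18}
J. Cheng, Y. Lu, R. Luo, C.-Q. Zhang, Signed graphs: from modulo flows to integer-valued flows, SIAM J. Discrete Math., 32 (2018), 956--965.

\bibitem{CLLZ}
J. Cheng, Y. Lu, R. Luo, C.-Q. Zhang, Shortest circuit covers of signed graphs, J. Combin. Theory Ser. B, 134 (2019), 164--178.

\bibitem{DJS}
M. DeVos, T. Johnson, P. D. Seymour, Cut coloring and circuit covering, manuscript.

\bibitem{DLLLZZ}
M. DeVos, J. Li, Y. Lu, R. Luo, C.-Q. Zhang, Z. Zhang, Flows on flow-admissible signed graphs, J. Combin. Theory Ser. B, 149 (2021), 198--221; arXiv:1908.10853.

\bibitem{Edm}
J. Edmonds, Minimum partition of a matroid into independent subsets, J. Res. Nat. Bur. Standards Sect. B, 69B (1965), 67--72.

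\bibitem{F}
G. Fan, Integer flows and cycle covers, J. Combin. Theory Ser. B, 54 (1992), 113--122.

\bibitem{F-2}
G. Fan, Flows and circuit covers in signed graphs, Lectures in NSFC Tianyuan Summer School, Jinhua, 2018.

\bibitem{LLMZ}
Y. Lu, R. Luo, Z. Miao, C.-Q. Zhang, Signed circuit $6$-covers of signed $K_4$-minor-free graphs, arXiv:2310.17098 (2023).

\bibitem{Oum}
S. Oum, A proof of the cycle double cover conjecture by OpenAI: An exposition, arXiv:2607.16356 (2026).

\bibitem{Sey}
P. D. Seymour, Sums of circuits, in: Graph Theory and Related Topics, Academic Press, 1979, 341--355.

\bibitem{Tut}
W. T. Tutte, Connectivity in matroids, Canad. J. Math., 18 (1966), 1301--1324.

\bibitem{XZ}
R. Xu, C.-Q. Zhang, On flows in bidirected graphs, Discrete Math., 299 (2005), 335--343.

\bibitem{Zas}
T. Zaslavsky, Signed graphs, Discrete Appl. Math., 4 (1982), 47--74.
\end{thebibliography}
\end{document}
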